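\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Parametrizing along a partial order]{Parametrizing the abstract Ellentuck theorem along a partial order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the countable partial orders $I$ for which the abstract
Ellentuck theorem can be parametrized with the iterated perfect subsets
of $(2^{\infty})^I$: they are exactly the well-quasi-orders. The
one-point order gives the theorem of Mijares \cite{Mij}. In particular,
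every closed space satisfying Todorcevic's axioms can be parametrized,
with no further hypothesis, by finite products of perfect sets and by
iterated perfect sets of any countable ordinal length. On the other
hand, we construct a space of trees which satisfies the axioms and for
which the parametrization by infinite products of perfect sets fails,
already for a clopen partition.
\end{abstract}

\maketitle

\section{Introduction.}

Ellentuck's theorem \cite{Ell} says that a subset of $\N^{[\infty]}$,
the space of infinite sets of natural numbers, is Ramsey exactly when it
has the Baire property in the exponential topology. Carlson and Simpson
\cite{CaS} and Todorcevic \cite{Tod} extracted from its proof a short
list of axioms under which the same conclusion holds in an abstract
space $\cR$.

A \emph{parametrized} theorem deals with a family of partitions indexed
by reals, and asks for one homogeneous set that serves a perfect set of
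indices. For $\N^{[\infty]}$ such theorems are due to Miller and
Todorcevic \cite{Mil} and to Pawlikowski \cite{Paw}. The main theorem of
Mijares \cite{Mij} is the abstract version, for subsets of
$2^{\infty}\times\cR$; see also \cite{MN}.

Many concrete spaces admit a parametrization by products of infinitely
many perfect sets. For $\N^{[\infty]}$ this rests on Laver's
infinite-dimensional Halpern--L\"auchli theorem \cite{Lav}. For spaces of
block sequences it was proved by Todorcevic \cite[Theorem 5.45]{Tod} and
Kawach \cite{Kaw}, and a local version was given by Zheng \cite{Zh1}. The
closest earlier work to ours is Zheng's thesis \cite{Zh2}. It proves an
abstract theorem of this kind under an additional, parametrized,
pigeonhole principle, which is then verified for many of the known
spaces. This raises the question of which parametrizations follow from
the axioms alone, and above all whether the one by infinite products does
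(compare the introduction of \cite{Kaw}).

In this work we answer that question for all the \emph{iterated perfect
sets} of Kanovei \cite{Kan}. These are subsets of $(2^{\infty})^I$, where
$I$ is a countable partial order, and they are the conditions of the
iteration of Sacks forcing along $I$ (see also \cite{GJ}). If $I$ is an
antichain they are the products of perfect sets. If $I$ is an ordinal
they are the prisms of \cite{CP}. Our main result, Theorem \ref{main},
says that \emph{the abstract Ellentuck theorem can be parametrized along
$I$ if and only if $I$ has no infinite antichain and no infinite
descending sequence}. Thus finite products always work, and infinite
products do not. A single space $\cR_*$ refutes the parametrization for
all the other orders. Our classification concerns the orders $I$; we do
not give an intrinsic description of the individual spaces which admit
infinite products.

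The positive half rests on a theorem of Kuratowski--Ulam type, which does
not use the pigeonhole axiom. In its proof some of the parameters are
moved to the side of $\cR$, by means of a space of embeddings modelled on
amoeba forcing for perfect trees \cite{JMS,LSV}. The last step is the
combinatorial forcing of Galvin and Prikry \cite{GP}, parametrized as in
\cite{Paw,Mij}. We do not use the results of \cite{Mij}. In fact one of
its lemmas needs a correction, which our proof supplies (see the note
after Lemma \ref{galvin}).

Section 2 recalls the axioms. Section 3 states the main result and proves
its positive half. Section 4 treats particular orders and contains the
counterexample. Section 5 deals with the Souslin operation.

\section{Topological Ramsey spaces. Axioms and notation.}

We use the notation and the numbering of \cite{Mij}. Consider a triplet
$(\cR,\leq,(p_n)_n)$, where $\leq$ is a quasi order on $\cR$ and
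$p_n$ maps $\cR$ onto a set $\mathcal P_n$. Put
$\mathcal P=\bigcup_n\mathcal P_n$.

\begin{itemize}
\item[(A1)] $p_0(A)=\emptyset$ for all $A$.
\item[(A2)] If $A\neq B$ then $p_n(A)\neq p_n(B)$ for some $n$.
\item[(A3)] If $p_n(A)=p_m(B)$ then $n=m$ and $p_i(A)=p_i(B)$ for $i<n$.
\item[(A4)] There is a quasi order $\leq_{fin}$ on $\mathcal P$, in which
every element has finitely many predecessors, such that $A\leq B$ iff
$\forall n\,\exists m\ p_n(A)\leq_{fin}p_m(B)$.
\end{itemize}

If $a=p_n(A)$ and $b=p_m(A)$ with $n\leq m$, we write $|a|=n$ and
$a\sqsubseteq b$. Let
$$[a,A]=\{B\leq A: p_{|a|}(B)=a\},\qquad [n,A]=[p_n(A),A].$$
These sets form a base of the \emph{exponential topology}, and $Exp(\cR)$
denotes the family of the nonempty ones. If $[a,A]\neq\emptyset$ then $a$
is \emph{compatible} with $A$, and $\depth_A(a)$ is the least $n$ with
$a\leq_{fin}p_n(A)$. In the last two axioms $a$ is compatible with $A$
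and $n=\depth_A(a)$.

\begin{itemize}
\item[(A5)] (i) $[a,B]\neq\emptyset$ for all $B\in[n,A]$.

\noindent (ii) For every $B\in[a,A]$ there is $A'\in[n,A]$ with
$[a,A']\subseteq[a,B]$.
\item[(A6)] For every $\phi:\mathcal P_{|a|+1}\to\{0,1\}$ there is
$B\in[n,A]$ such that $\phi$ is constant on $p_{|a|+1}[a,B]$.
\end{itemize}

These axioms follow from the axioms A.1--A.4 of \cite{Tod}. Identifying
$A$ with $(p_n(A))_n$, we give $\cR$ the first difference metric. We
always assume that $\cR$ is \emph{metrically closed} in $\mathcal P^{\N}$,
so this metric is complete. The abstract Ellentuck theorem \cite{CaS,Tod}
says that under A1--A6 the Ramsey subsets of $\cR$ are those with the
Baire property, and the Ramsey null sets are those of first category, in
the exponential topology.

We will use the following consequences of A1--A5 without comment. Each
$[a,A]$ is metrically closed. If $A_{n+1}\in[n,A_n]$ for all $n$, then
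$(A_n)_n$ converges to an element of $\bigcap_n[n,A_n]$. Only finitely
many approximations have a given depth in $A$. If $B\in[n,A]$, then $A$
and $B$ have the same compatible approximations of each depth $\leq n$.

\section{Parametrizing with iterated perfect sets.}

All partial orders below are countable, possibly finite or empty. An
\emph{initial segment} is a downward closed subset. A partial order is a
\emph{well-quasi-order} (wqo) if it has no sequence $(i_n)_{n\in\N}$ with
$i_n\not\leq i_m$ for all $n<m$. Equivalently, it has no infinite
antichain and no infinite descending sequence.

Let $2^{\infty}$ be the Cantor space and let $X_I=(2^{\infty})^I$, with a
fixed compatible metric. Let $\cH_I$ be the set of continuous maps
$h:X_I\to X_I$ such that
$$h(x)|J=h(y)|J\iff x|J=y|J$$
for all $x,y\in X_I$ and all initial segments $J\subseteq I$. Following
\cite{Kan}, we call the ranges of these maps \emph{$I$-perfect} sets.
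Their family is denoted by $\mathbb P_I$.

Let $\cX\subseteq X_I\times\cR$. We say that $\cX$ is \emph{$I$-perfectly
Ramsey} if for every $P\in\mathbb P_I$ and every $[a,A]\neq\emptyset$
there are an $I$-perfect $Q\subseteq P$ and $B\in[a,A]$ such that
$Q\times[a,B]$ is contained in $\cX$ or disjoint from $\cX$. If it can
always be taken disjoint, $\cX$ is \emph{$I$-perfectly Ramsey null}. If we
allow any nonempty $[b,B]\subseteq[a,A]$ in place of $[a,B]$, we obtain
respectively the definitions of the
\emph{$\mathbb P_I\times Exp(\cR)$-Baire property} and of
\emph{$\mathbb P_I\times Exp(\cR)$-meager} sets. When $I$ has one point
these are the notions of \cite{Paw,Mij}.

Here is our main result. The space $\cR_*$ is metrically closed and
satisfies A1--A6; it is defined in Section \ref{cases}.

\begin{thm}\label{main}
For a countable partial order $I$ the following are equivalent.
\begin{itemize}
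\item[(1)] $I$ is a wqo.
\item[(2)] For every metrically closed $\cR$ satisfying A1--A6, a subset
of $X_I\times\cR$ is $I$-perfectly Ramsey iff it has the
$\mathbb P_I\times Exp(\cR)$-Baire property.
\item[(3)] For every metrically closed $\cR$ satisfying A1--A6, a subset
of $X_I\times\cR$ is $I$-perfectly Ramsey null iff it is
$\mathbb P_I\times Exp(\cR)$-meager.
\item[(4)] Every metrically clopen subset of $X_I\times\cR_*$ is
$I$-perfectly Ramsey.
\end{itemize}
\end{thm}

The positive half will be deduced from the next theorem, in which A6 is
not assumed. We write $S_x$ for the section of a set $S$ at $x$.

\begin{thm}\label{KU}
Let $\cR$ be metrically closed and satisfy A1--A5, let $I$ be a wqo, and
let $\cX$ be $\mathbb P_I\times Exp(\cR)$-meager. For every
$P\in\mathbb P_I$ and every $[a,A]\neq\emptyset$ there are an $I$-perfect
$Q\subseteq P$ and $B\in[a,A]$ such that, for all $x\in Q$, the set
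$\cX_x\cap[a,B]$ is of first category in the exponential topology.
\end{thm}

We first develop the necessary machinery.

\bigskip
\noindent{\bf Cells and templates.} The set $\cH_I$ is closed under
composition, and $h^{-1}f\in\cH_I$ whenever $f,h\in\cH_I$ and
$\ran f\subseteq\ran h$. If $I\sqcup K$ is the disjoint union, with no
relations between the two parts, then $\cH_{I\sqcup K}=\cH_I\times\cH_K$.
If $I'$ is the set $I$ with a weaker order (fewer comparable pairs), then
$\cH_{I'}\subseteq\cH_I$.

Let $J$ be an initial segment of $I$. Every $h\in\cH_I$ induces a map
$h_J\in\cH_J$, so the projection $P|J$ of $P=\ran h$ is $J$-perfect. If
$Y\subseteq P|J$ is $J$-perfect, then
$$P\wedge Y=\{x\in P: x|J\in Y\}$$
is $I$-perfect. Indeed, write $Y=\ran(h_Jg)$ with $g\in\cH_J$, and extend
$g$ by the identity on the coordinates outside $J$.

We identify $X_I$ with $2^{I\times\N}$. A pair $(i,k)\in I\times\N$ is a
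\emph{position} with \emph{index} $i$. The letters $E,F,G$ denote finite
sets of positions. An \emph{exhaustion} is a sequence
$F_0\subseteq F_1\subseteq\cdots$ which covers all positions. For
$\sigma\in2^F$, let $[\sigma]$ be the corresponding cylinder and let
$\sigma|J$ be the part of $\sigma$ with indices in $J$. The images
$h[\sigma]$, $\sigma\in2^F$, are the \emph{$F$-cells} of $h$. Put
$$[F,h]=\{f\in\cH_I: f[\sigma]\subseteq h[\sigma]\text{ for all }
\sigma\in2^F\}=\{hg: g\in[F,\mathrm{id}]\}.$$

An \emph{$(E,F)$-template} is a map $e\in\cH_I$ such that each $E$-cell
$e[\sigma]$ is a cylinder $[\hat\sigma]$ with $\hat\sigma\in2^F$. Every map
$\sigma\mapsto\hat\sigma$ from $2^E$ to $2^F$ such that
\begin{equation}\label{ties}
\sigma|J=\tau|J\iff\hat\sigma|J=\hat\tau|J
\quad\text{for all initial segments }J
\end{equation}
comes from a template. To see this, let $e(x)|F=\widehat{x|E}$, and copy
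the values of $x$ outside $E$ to the positions outside $F$ along a
bijection which preserves indices. Taking $E=\emptyset$, we see that
cylinders, and hence cells, are $I$-perfect. So every nonempty relatively
open subset of an $I$-perfect set contains an $I$-perfect set.

For well-founded $I$ there is a \emph{local criterion}, obtained by
looking at a minimal coordinate where two points differ. A continuous $h$
belongs to $\cH_I$ iff, for every $i$, the value $h(x)(i)$ depends only
on $x|_{\leq i}$, and $h(x)(i)\neq h(y)(i)$ whenever
$x|_{<i}=y|_{<i}$ and $x(i)\neq y(i)$.

Parts (b) and (d) of the next lemma are forms of the usual splitting and
fusion technique for iterated perfect sets \cite{Kan,CP}.

\begin{lem}\label{cells}
Let $I$ be well-founded and let $g,h\in\cH_I$.
\begin{itemize}
\item[(a)] If $e$ is an $(E,F)$-template and $f\in[E,he]$, there is
$h'\in[F,h]$ with $h'e=f$.
\item[(b)] If $\sigma\in2^F$ and $Q\subseteq h[\sigma]$ is $I$-perfect,
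there is $h'\in[F,h]$ with $h'[\sigma]=Q$ and the following property. If
$J$ is an initial segment and every $i\notin J$ lies above all indices
occurring in $F$, then each other $F$-cell $h'[\tau]$ has the form
$h[\tau]\wedge Y$ with $Y$ $J$-perfect.
\item[(c)] Given $E$, for all sufficiently large $F$ there is an
$(E,F)$-template $e$ with $[E,g]\cap[E,e]\neq\emptyset$.
\item[(d)] Suppose that $(F_n)_n$ is an exhaustion, that
$h_{n+1}\in[F_n,h_n]$, and that the largest diameter of an $F_n$-cell of
$h_n$ tends to $0$. Then $(h_n)_n$ converges uniformly to an element of
$\bigcap_n[F_n,h_n]$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The map $\theta=h^{-1}fe^{-1}$, defined on $\ran e$, preserves the
values at $F$. It also preserves agreement and disagreement on every
initial segment. So it induces a continuous injection $\theta_i$ on
$(\ran e)|_{\leq i}$. Define
$$\gamma(x)(i)=\begin{cases}
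\theta_i(x|_{\leq i})(i)&\text{if }x|_{\leq i}\in(\ran e)|_{\leq i},\\
x(i)&\text{otherwise.}\end{cases}$$
Which case applies depends only on the values of $x$ at the positions of
$F$ with index $\leq i$. Thus $\gamma$ is continuous. It extends $\theta$
and preserves the values at $F$.

Suppose that $x|_{<i}=y|_{<i}$ and $\gamma(x)(i)=\gamma(y)(i)$. Then $x$
and $y$ agree at the positions of $F$ with index $i$, so the same case
applies to both. In either case $x(i)=y(i)$. By the local criterion
$\gamma\in[F,\mathrm{id}]$. Take $h'=h\gamma$.

(b) Apply (a) with $E=\emptyset$, $\ran e=[\sigma]$ and $\ran f=Q$. If
$x\in[\tau]$, $\tau\neq\sigma$ and $i\notin J$, the second case in the
definition of $\gamma$ applies. Hence
$\gamma[\tau]=[\tau]\wedge(\gamma[\tau]|J)$. Now apply $h$.

(c) For $\sigma\in2^E$ let $\bar\sigma\in X_I$ be its extension by zeros.
Let $F$ be so large that, whenever $g(\bar\sigma)(i)\neq g(\bar\tau)(i)$
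for an index $i$ occurring in $E$, this is witnessed at a position of
$F$. Put $\hat\sigma=g(\bar\sigma)|F$. The forward implication in
\eqref{ties} is clear. For the converse, consider a minimal $i\in J$ at
which $\sigma$ and $\tau$ differ. So $\sigma\mapsto\hat\sigma$ comes from
a template $e$. For $G\supseteq E$ large enough, $g$ maps each
$[\bar\sigma|G]$ into $[\hat\sigma]$. If $z$ is a template for the map
$\sigma\mapsto\bar\sigma|G$, then $gz\in[E,g]\cap[E,e]$.

(d) We have $h_m(x)\in h_n[x|F_n]$ for $m\geq n$. So there is a uniform
limit $h_\infty$, and $h_\infty(x)\in h_n[x|F_n]$ for all $n$. Agreement
on an initial segment $J$ passes to the limit. If $x|J\neq y|J$, then for
large $n$ the cells $h_n[x|F_n]$ and $h_n[y|F_n]$ have disjoint
projections to $J$. So $h_\infty(x)|J\neq h_\infty(y)|J$.
\end{proof}

\bigskip
\noindent{\bf Boxes.} Fix a metrically closed $\cR$ satisfying A1--A5. Our
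induction requires spaces larger than $\cR$. For a well-founded order $L$
put
$$\cQ_L=\cH_L\times\cR,$$
so that $\cQ_\emptyset=\cR$. This is a metric space, with the uniform
metric on $\cH_L$. A \emph{neighborhood} is a nonempty set
$N=[E,h]\times[a,A]$. Its \emph{stem} $(E,a)$ is regarded as part of the
data. Neighborhoods are metrically closed. They form a base of a topology
finer than the metric one, which we again call exponential. Category in
$\cQ_L$ always refers to this topology.

Fix an exhaustion $(F_n)_n$ for $L$. An \emph{$n$-refinement} of a
neighborhood $N$ with stem $(E,a)$ is a neighborhood
$[E',h']\times[a',A']\subseteq N$ such that $E'\supseteq E\cup F_n$,
$|a'|\geq n$, and the $E'$-cells of $h'$ have diameter at most $2^{-n}$.
Such refinements always exist. By Lemma \ref{cells}(d) and the
completeness of $\cR$,
\begin{equation}\label{complete}
\text{if each $N_{n+1}$ is an $n$-refinement of $N_n$, then }
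\bigcap_nN_n\neq\emptyset.
\end{equation}
In particular, no neighborhood is of first category.

Let $I$ be well-founded. A \emph{box}, or \emph{$I$-box}, is a set
$P\times N\subseteq X_I\times\cQ_L$ with $P$ $I$-perfect and $N$ a
neighborhood. A sub-box with the same stem is called \emph{pure}. A
family of boxes is \emph{dense} if every box has a sub-box in it.

The \emph{fine topology} of $X_I\times\cQ_L$ is the product of the usual
topology of $X_I$ and the exponential topology. A finely open set which
meets a box contains a sub-box of it. So, if $S$ is finely closed, every
box is contained in $S$ or has a sub-box disjoint from $S$. This applies
in particular when $S$ is metrically closed.

\begin{lem}\label{fusion}
Let $v$ be a box and let $\cD_0,\cD_1,\dots$ be families of boxes, each
closed under pure sub-boxes. There are a pure sub-box $v^*=P\times N$ of
$v$, finite partitions $\Pi_n$ of $P$ into $I$-perfect sets, and finite
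families $\cN_n$ of neighborhoods which are metrically open subsets of
the subspace $N$, with the following properties. Here
$\cC_n=\{Q\times M: Q\in\Pi_n,\ M\in\cN_n\}$ and $\cC=\bigcup_n\cC_n$.
\begin{itemize}
\item[(i)] If $k\leq n$, each member of $\cC_n$ which has a pure sub-box
in $\cD_k$ belongs to $\cD_k$.
\item[(ii)] For every neighborhood $N'\subseteq N$ there are arbitrarily
large $n$ and $M\in\cN_n$ such that $N'\cap M$ contains a neighborhood
with the same stem as $M$.
\item[(iii)] If $L=\emptyset$, we can write $N=[a,A^*]$ so that $\cN_n$
consists of the sets $[b,A^*]$, where $b\sqsupseteq a$ is compatible with
$A^*$ and has depth $n$ in it.
\item[(iv)] If $\cD_k$ is closed under all sub-boxes, the metrically
closed set $H_k=v^*\setminus\bigcup(\cC\cap\cD_k)$ contains no member of
$\cD_k$.
\end{itemize}
\end{lem}

\begin{proof}
Let $v=\ran f_0\times[E_0,h_0]\times[a,A_0]$. Take exhaustions $(G_n)_n$
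for $I$ and $(F_n)_n$ for $L$, with $F_0=E_0$. Consider the pairs $(E,e)$
where $E_0\subseteq E\subseteq F_n$ and $e\in[E_0,\mathrm{id}]$ is an
$(E,F_n)$-template. Let $\mathcal T_n$ be a finite set containing one such
pair for each map $\sigma\mapsto\hat\sigma$ that occurs.

Suppose that $(f_n,h_n,A_n)$ is defined. List the finitely many tuples
$(\sigma,E,e,b,k)$ such that $\sigma\in2^{G_n}$, $(E,e)\in\mathcal T_n$,
$k\leq n$, and $b\sqsupseteq a$ is compatible with $A_n$ and has depth
$n$. Starting with $(f,h,A)=(f_n,h_n,A_n)$, we treat them in turn. If the
box
\begin{equation}\label{current}
f[\sigma]\times[E,he]\times[b,A]
\end{equation}
has a pure sub-box in $\cD_k$, replace $(f,h,A)$ by an element of
$[G_n,f]\times[F_n,h]\times[n,A]$ for which \eqref{current} itself belongs
to $\cD_k$. This is possible by Lemma \ref{cells}(a),(b) and A5. Each
replacement changes every box of the form \eqref{current} into a pure
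sub-box. At the end, use Lemma \ref{cells}(b) to make the $G_n$-cells of
$f$ and the $F_n$-cells of $h$ have diameter at most $2^{-n}$. The result
is $(f_{n+1},h_{n+1},A_{n+1})$.

Let $(f^*,h^*,A^*)$ be the limit. The approximations $b$ listed at stage
$n$ are exactly the $b\sqsupseteq a$ which are compatible with $A^*$ and
have depth $n$ in it. Some list is nonempty, since otherwise $A_n=A_0$
for all $n$ and $a$ would be listed. Hence $a$ is compatible with $A^*$.
Put $P=\ran f^*$ and $N=[E_0,h^*]\times[a,A^*]$. Let $\Pi_n$ consist of
the $G_n$-cells of $f^*$, and let $\cN_n$ consist of the sets
$[E,h^*e]\times[b,A^*]$ from stage $n$. These are metrically open in $N$,
because the $E$-cells of $h^*e$ are relatively clopen in $\ran h^*$.
Properties (i) and (iii) hold by construction.

For (ii) we may shrink $N'$ to the form $[E,h^*g]\times[m,C]$, with
$E\supseteq E_0$, $g\in[E_0,\mathrm{id}]$, $C\in[a,A^*]$ and $m\geq|a|$.
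If $l\geq m$ is large, then $b=p_l(C)$ has large depth $n$ in $A^*$. So
$E\subseteq F_n$, and Lemma \ref{cells}(c) gives an $(E,F_n)$-template
$e$ and $g'\in[E,g]\cap[E,e]$. Since $g'\in[E_0,\mathrm{id}]$ and
$E_0\subseteq F_n$, we have $e\in[E_0,\mathrm{id}]$. Thus we may take
$(E,e)\in\mathcal T_n$. Now $[E,h^*g']\times[b,C]$ is contained in $N'$
and in $M=[E,h^*e]\times[b,A^*]$.

For (iv), let $P'\times N'\subseteq v^*$ belong to $\cD_k$. Take $n\geq k$
and $M$ as in (ii), and $Q\in\Pi_n$ meeting $P'$. Some sub-box of
$P'\times N'$ is a pure sub-box of $Q\times M$. By (i),
$Q\times M\in\cD_k$, so $P'\times N'\not\subseteq H_k$.
\end{proof}

Call $S\subseteq X_I\times\cQ_L$ \emph{meager} if the boxes disjoint from
$S$ are dense. For $L=\emptyset$ this is the notion in Theorem \ref{main}.
Call $S$ \emph{thin} if every box has a pure sub-box $P\times N$ such
that $S_x\cap N$ is of first category for all $x\in P$.

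\begin{lem}\label{ideal}
The thin sets form a $\sigma$-ideal.
\end{lem}

\begin{proof}
Let $S^0,S^1,\dots$ be thin. Let $\cD_k$ consist of the boxes $Q\times M$
such that $S^k_x\cap M$ is of first category for all $x\in Q$. Given a
box, apply Lemma \ref{fusion}. By (i), $\cC_n\subseteq\cD_k$ for
$n\geq k$. So, for $x\in P$, the set $S^k_x$ is of first category in each
member of the countable family $\bigcup_{n\geq k}\cN_n$. By (ii), the
union of this family is open and dense in $N$. Hence every $S^k_x\cap N$
is of first category, and so is their union.
\end{proof}

We say that $I$ is \emph{regular} if it is well-founded and, for
\emph{every} well-founded $L$, all meager subsets of $X_I\times\cQ_L$ are
thin. The empty order is regular. To obtain Theorem \ref{KU} we will
prove that every wqo is regular.

\begin{lem}\label{reduce}
Let $I$ be well-founded.
\begin{itemize}
\item[(a)] If, for every well-founded $L$, each metrically closed subset
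of $X_I\times\cQ_L$ containing no box is thin, then $I$ is regular.
\item[(b)] If some weaker order $I'$ on the same set is regular, so is $I$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $S$ be meager and let $v$ be a box. Apply Lemma \ref{fusion} with
$\cD_0$ the family of boxes disjoint from $S$. Then
$S\cap v^*\subseteq H_0$. As $\cD_0$ is dense, $H_0$ contains no box, so
it is thin. A pure sub-box of $v^*$ which works for $H_0$ works for $S$.

(b) Let $S$ be metrically closed and contain no $I$-box, and let
$\ran h\times N$ be an $I$-box. The closed set
$\{(x,q):(h(x),q)\in S\}$ contains no $I'$-box, so it is thin with
respect to $I'$. If the pure sub-box $P'\times N'$ of $X_{I'}\times N$
works for this set, then $h(P')\times N'$ works for $S$.
\end{proof}

The next lemma plays the role of the Banach category theorem. If $J$ is
an initial segment of $I$, $u$ is a $J$-box and
$R\subseteq X_I\times\cQ_L$, we write
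$R\wedge u=\{(x,q)\in R:(x|J,q)\in u\}$.

\begin{lem}\label{local}
Let $J$ be a regular initial segment of a well-founded $I$.
\begin{itemize}
\item[(a)] Let $\cD_0,\cD_1,\dots$ be dense families of $J$-boxes, closed
under sub-boxes. Every $I$-box has a pure sub-box $v$ for which there are
countable families $\mathcal E_k\subseteq\cD_k$ such that each set
$v\setminus\bigcup_{u\in\mathcal E_k}(v\wedge u)$ is thin.
\item[(b)] If $R\subseteq X_I\times\cQ_L$ is not thin, there is a $J$-box
$u$ such that $R\wedge u'$ is not thin for any sub-box $u'$ of $u$.
\end{itemize}
\end{lem}

\begin{proof}
If $P\times N$ is an $I$-box, each pure sub-box $Y\times N'$ of
$(P|J)\times N$ lifts to the pure sub-box $(P\wedge Y)\times N'$ of
$P\times N$. Hence the preimage in $X_I\times\cQ_L$ of a thin subset of
$X_J\times\cQ_L$ is thin.

(a) Given $P\times N$, apply Lemma \ref{fusion} to $(P|J)\times N$. Let
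$v$ be the lift of $v^*$ and let $\mathcal E_k=\cC\cap\cD_k$. The closed
set $H_k$ contains no box. So it is meager, and it is thin because $J$ is
regular. Its preimage contains the set in question.

(b) Otherwise the boxes $u$ with $R\wedge u$ thin are dense. By (a) and
Lemma \ref{ideal}, every $I$-box has a pure sub-box $v$ with $R\cap v$
thin. It follows that $R$ is thin.
\end{proof}

We come to the main step of the induction.

\begin{lem}\label{slice}
Let $I$ be regular. Suppose that one of the following holds.
\begin{itemize}
\item[($\alpha$)] $K$ has exactly one point.
\item[($\beta$)] $K$ is nonempty, well-founded and upward directed, it has
no greatest element, and $J\sqcup I$ is regular for every proper initial
segment $J$ of $K$.
\end{itemize}
Let $L$ be well-founded and let $S\subseteq X_K\times X_I\times\cQ_L$ be
metrically closed and not thin with respect to $K\sqcup I$. Then $S$
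contains a set $Q\times\{x\}\times N$, with $Q$ $K$-perfect and $N$ a
neighborhood.
\end{lem}

\begin{proof}
For a pair $\nu=(E,m)$ and $q=(h,B)\in\cQ_L$, put
$N_\nu(q)=[E,h]\times[m,B]$. As $\nu$ varies, these sets form a base at
$q$. Let
$$R^\nu=\{(y,x,q): N_\nu(q)\subseteq S_{(y,x)}\}.$$
Each section of $S\setminus\bigcup_\nu R^\nu$ is the boundary of a closed
set, so this set is thin. By Lemma \ref{ideal}, some $R=R^\nu$ is not
thin. Fix this $\nu=(E,m)$. Clearly
\begin{equation}\label{hered}
(y,x,q)\in R\text{ and }q'\in N_\nu(q)\quad\text{imply}\quad(y,x,q')\in R.
\end{equation}

The set $R$ is finely closed. Indeed, if $(y,x,h,B)\notin R$, there are
$g\in[E,\mathrm{id}]$ and $C\in[m,B]$ with $(y,x,hg,C)\notin S$. Take
$l\geq m$ large, and $k\geq m$ at least the depth of $p_l(C)$ in $B$. If
$B'\in[k,B]$, then A5(i) gives $C'\in[p_l(C),B']\subseteq[m,B']$. Since
$S$ is metrically closed, $(y',x',h'g,C')\notin S$ for all $(y',x',h')$
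in a fixed small ball around $(y,x,h)$. So $(y',x',h',B')\notin R$.

We use $w$ for points of $X_I\times\cQ_L$ and $u$ for $I$-boxes, and we
put $R_w=\{y\in X_K:(y,w)\in R\}$. This is a closed set. It suffices to
find $w=(x,q)$ such that $R_w$ contains a $K$-perfect set $Q$, for then
$Q\times\{x\}\times N_\nu(q)\subseteq S$. A projection along a compact
space is a closed map. Therefore, for compact $Y\subseteq X_K$,
\begin{equation}\label{meets}
\begin{gathered}
\text{if $R$ meets $Y\times u'$ for every sub-box $u'$ of $u$,}\\
\text{then $R_w\cap Y\neq\emptyset$ for every $w\in u$.}
\end{gathered}
\end{equation}

\medskip
\emph{Case $(\alpha)$.} For clopen $Y\subseteq X_K$, call $(Y,u)$
\emph{good} if $R\cap(Y\times u')$ is not thin for any sub-box $u'$ of
$u$. By Lemma \ref{local}(b), some pair $(X_K,u)$ is good.

\begin{claim}
If $(Y,u)$ is good, there are disjoint clopen $Y_0,Y_1\subseteq Y$ and a
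sub-box $u'$ of $u$ such that $(Y_0,u')$ and $(Y_1,u')$ are good.
\end{claim}

Suppose not. We show that $R'=R\cap(Y\times u)$ is thin, which is a
contradiction. Let $v$ be a $(K\sqcup I)$-box. For each of the countably
many pairs of disjoint clopen $Y_0,Y_1\subseteq Y$, consider the boxes
$u'$ such that $R'\cap(Y_0\times u')$ or $R'\cap(Y_1\times u')$ is thin.
They form a dense family, since every box is contained in $u$ or has a
sub-box disjoint from $u$. Lemmas \ref{local}(a) and \ref{ideal} give a
pure sub-box $v_1$ of $v$ and a thin set $Z$ with this property: if
$(y_0,w)$ and $(y_1,w)$ are distinct points of $R'\cap v_1$, one of them
is in $Z$.

Take a pure sub-box $v_2$ of $v_1$ in which the sections of $Z$ are of
first category, and put $R''=R'\cap v_2$. By \eqref{hered} the sections
$R''_{(y,x)}$ are exponentially open. For $y_0\neq y_1$, the open set
$R''_{(y_0,x)}\cap R''_{(y_1,x)}$ is covered by two sets of first
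category, so it is empty. Thus $R''$ is the graph of a function
$y=\varphi(w)$. Its domain $T$ is finely closed.

We check that the boxes $u'$ with $R''\wedge u'$ thin are dense. A box
not contained in $T$ has a sub-box $u'$ with $R''\wedge u'=\emptyset$. If
$P\times N\subseteq T$, choose $q\in N$ and a neighborhood
$N'\subseteq N\cap N_\nu(q)$. The set $R''$ is the intersection of $R$
with a product of a subset of $X_K$ and a superset of $T$. So
\eqref{hered} gives $\varphi(x,q')=\varphi(x,q)$ for $x\in P$ and
$q'\in N'$. Hence
$$R''\wedge(P\times N')\subseteq\Gamma\times\cQ_L,\qquad
\Gamma=\{(y,x):(y,x,q)\in R''\}.$$
Since $\Gamma$ is a closed graph, every $(K\sqcup I)$-perfect set has a
$(K\sqcup I)$-perfect subset disjoint from it. So $\Gamma\times\cQ_L$ is
thin.

By Lemma \ref{local}(b), $R''$ is thin. Thus $v_2$, and with it $v$, has
a pure sub-box in which the sections of $R'$ are of first category. This
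proves the claim.

Goodness persists when $u$ is shrunk. Repeated use of the claim gives a
Cantor scheme of clopen sets $Y_s$, $s\in2^{<\infty}$, and decreasing
boxes $u_n=P_n\times N_n$ such that $(Y_s,u_n)$ is good whenever $|s|=n$.
We can arrange that $N_{n+1}$ is an $n$-refinement of $N_n$. By
compactness and \eqref{complete} there is $w\in\bigcap_nu_n$. By
\eqref{meets}, the compact set $R_w$ meets every $Y_s$. So it is
uncountable and contains a perfect set.

\medskip
\emph{Case $(\beta)$.} Take an exhaustion $(F_n)_n$ for $K$ with
$F_0=\emptyset$. Let $J_n$ be the set of elements of $K$ which are not
strictly above all the indices occurring in $F_n$. These initial segments
increase with $n$, and $J_n$ contains the indices occurring in $F_n$.
They are proper, because $K$ is directed and has no greatest element.

For $K$-perfect $Q$, call $(Q,u)$ \emph{$n$-good} if
$R\cap((Q\wedge Y)\times u')$ is not thin for any $J_n$-perfect
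$Y\subseteq Q|J_n$ and any sub-box $u'$ of $u$. We need two facts.
\begin{itemize}
\item[(G1)] If $(Q,u)$ is $n$-good, $k\leq n$, $Y\subseteq Q|J_k$ is
$J_k$-perfect and $u'\subseteq u$, then $(Q\wedge Y,u')$ is $n$-good.
\item[(G2)] If $R\cap(Q\times u)$ is not thin, then for every $n$ there
is an $n$-good pair $(Q',u')$ with $u'\subseteq u$ and with
$Q'\subseteq Q$ of arbitrarily small diameter.
\end{itemize}
The first follows from the definition. For the second, partition $Q$ into
finitely many small cells, and keep one, $Q_1$, such that
$R\cap(Q_1\times u)$ is not thin. Apply Lemma \ref{local}(b) to this set
and the regular initial segment $J_n\sqcup I$. The resulting box
$Y\times u'$ has no sub-box disjoint from $(Q_1|J_n)\times u$, so it is
contained in that set. Take $Q'=Q_1\wedge Y$.

We build $h_n\in\cH_K$ and boxes $u_n$ such that $(h_n[\sigma],u_n)$ is
$n$-good for every $\sigma\in2^{F_n}$. Fact (G2) provides $h_0$ and $u_0$.
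Given $h_n$ and $u_n$, treat the $F_n$-cells one after another. Using (G2)
and Lemma \ref{cells}(b), shrink the current cell and the current box to
an $(n+1)$-good pair in which the cell has diameter at most $2^{-n}$.
Every other cell $Q$ is only replaced by some $Q\wedge Y$ with $Y$
$J_n$-perfect. So, by (G1), it stays $n$-good, and it stays $(n+1)$-good
if it has already been treated. At the end, pass to an $n$-refinement of
the neighborhood of $u_n$ inside the current one.

We obtain $h_{n+1}\in[F_n,h_n]$ and $u_{n+1}\subseteq u_n$ such that every
$F_n$-cell of $h_{n+1}$ is $(n+1)$-good with $u_{n+1}$. Every
$F_{n+1}$-cell has the form $Q\wedge Y$, with $Q$ an $F_n$-cell and $Y$
$J_{n+1}$-perfect. By (G1) the construction can continue.

Let $h=\lim h_n\in\cH_K$, by Lemma \ref{cells}(d), and let
$w\in\bigcap_nu_n$, by \eqref{complete}. By \eqref{meets}, $R_w$ meets
every $F_n$-cell of $h_n$. The diameters of these cells tend to $0$ and
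$R_w$ is closed. Hence $\ran h\subseteq R_w$.
\end{proof}

\begin{lem}\label{step}
If $I$ and $K$ are as in Lemma \ref{slice}, then $K\sqcup I$ is regular.
\end{lem}

\begin{proof}
We use Lemma \ref{reduce}(a). Let $S\subseteq X_K\times X_I\times\cQ_L$ be
metrically closed and contain no box. Since
$\cQ_{K\sqcup L}=\cH_K\times\cQ_L$, we can form the metrically closed set
$$S'=\{(x,h,q):\ran h\times\{x\}\times\{q\}\subseteq S\}
\subseteq X_I\times\cQ_{K\sqcup L}.$$
If it contained a box $P\times[E,h]\times N$, then $S$ would contain the
box $\ran h\times P\times N$. So $S'$ is meager, and it is thin because
$I$ is regular.

Let $v=\ran h\times P\times N$ be a box. Choose a pure sub-box
$P_1\times[\emptyset,h_1]\times N_1$ of $P\times[\emptyset,h]\times N$ in
which the sections of $S'$ are of first category. Then
$v_1=\ran h_1\times P_1\times N_1$ is a pure sub-box of $v$. If
$S\cap v_1$ contained a set $\ran g\times\{x\}\times N'$, then the first
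category set $S'_x\cap([\emptyset,h_1]\times N_1)$ would contain the
neighborhood $[\emptyset,g]\times N'$, which is impossible. So
$S\cap v_1$ is thin by Lemma \ref{slice}. Since $v$ was arbitrary, $S$ is
thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KU}]
Call an order $K$ \emph{absorbed} if $K\sqcup I'$ is regular for every
regular $I'$. The empty order is absorbed, and so is the one-point order,
by Lemma \ref{step}. If a well-founded $K$ is partitioned into two
absorbed suborders $K_1$ and $K_2$, then $K$ is absorbed. Indeed,
$K_1\sqcup(K_2\sqcup I')$ is regular and Lemma \ref{reduce}(b) applies.

The initial segments of the wqo $I$ are well-founded under inclusion. We
show, by induction on the initial segment $J$, that every $K\subseteq J$
is absorbed. Assume $K\neq\emptyset$. For $i\in K$ put
$K(i)=\{j\in K:i\not\leq j\}$. This set lies in an initial segment
smaller than $J$, so all its subsets are absorbed.

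If $K$ has a greatest element $i$, partition it into $K(i)$ and $\{i\}$.
If $i,i'\in K$ have no common upper bound in $K$, partition it into
$K(i)$ and $K\setminus K(i)\subseteq K(i')$. In the remaining case $K$ is
directed and has no greatest element. Each proper initial segment of $K$
lies in some $K(i)$, so it is absorbed, and Lemma \ref{step} applies.

Thus $I$ is absorbed, and hence regular. The theorem is the case
$L=\emptyset$ of regularity.
\end{proof}

\bigskip
\noindent{\bf Combinatorial forcing.} In the next two lemmas $I$ is a wqo,
$L=\emptyset$, and $\cR$ also satisfies A6. The first one is a
parametrized pigeonhole principle.

\begin{lem}\label{pigeon}
Let $P\times[a,A]$ be a box, and for $b\in p_{|a|+1}[a,A]$ let $W_b$ be a
relatively clopen subset of $P$. There are an $I$-perfect $Q\subseteq P$
and $B\in[a,A]$ such that either $Q\subseteq W_b$ for all
$b\in p_{|a|+1}[a,B]$, or $Q\cap W_b=\emptyset$ for all such $b$.
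\end{lem}

\begin{proof}
Put $W_b^0=W_b$ and $W^1_b=P\setminus W_b$. For $j=0,1$ let
$$Z^j=\{(x,B)\in P\times[a,A]: x\in W_b^j\text{ for all }
b\in p_{|a|+1}[a,B]\}.$$
By A5(i) these sets are finely closed. If one of them contains a box
$Q\times N$, then $Q$ and any $B\in N$ are as required. Otherwise
$Z^0\cup Z^1$ is meager. Theorem \ref{KU} then gives $x\in P$ and
$B\in[a,A]$ such that $(Z^0_x\cup Z^1_x)\cap[a,B]$ is of first category.
But by A6 this set contains a neighborhood.
\end{proof}

\begin{lem}\label{galvin}
For any $\cX\subseteq X_I\times\cR$, every box has a pure sub-box which
either is contained in $\cX$ or has no sub-box contained in $\cX$.
\end{lem}

\begin{proof}
Say that a box \emph{accepts} if it is contained in $\cX$, and that it
\emph{rejects} if no pure sub-box of it accepts. We may assume that the
given box rejects. Apply Lemma \ref{fusion} with $\cD_0$ the family of
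accepting boxes, obtaining $v^*=P\times[a,A^*]$. For $b\sqsupseteq a$
compatible with $A^*$ and of depth $n$, let $W_b$ be the union of those
$P'\in\Pi_n$ for which $P'\times[b,A^*]$ accepts. It is relatively clopen
in $P$. Consider a box $Q\times[b,B]\subseteq v^*$ with $b\sqsupseteq a$.
It accepts if $Q\subseteq W_b$. By Lemma \ref{fusion}(i), it rejects if
$Q\cap W_b=\emptyset$.

Let $\cD$ be the family of these boxes $Q\times[b,B]$ for which
$Q\cap W_c=\emptyset$ for all $c\in p_{|b|+1}[b,B]$. If $Q\times[b,B]$
rejects, it has a pure sub-box in $\cD$, because the first alternative of
Lemma \ref{pigeon} would give an accepting pure sub-box. Apply Lemma
\ref{fusion} again, to $v^*$ and $\cD_0=\cD$. Call the result
$Q\times[a,B]$, written as in (iii).

We claim that $Q\times[b,B]$ rejects for all $b\sqsupseteq a$ compatible
with $B$. This is true for $b=a$. Suppose it is true for $b$, and let
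$n=\depth_B(b)$. For each piece $Q'$ of the $n$th partition of $Q$, the
box $Q'\times[b,B]$ rejects. So it has a pure sub-box in $\cD$, and by
(i) it belongs to $\cD$. Hence, for all $c\in p_{|b|+1}[b,B]$, we have
$Q\cap W_c=\emptyset$, and $Q\times[c,B]$ rejects. This proves the claim.

Every sub-box of $Q\times[a,B]$ contains a pure sub-box of one of these
rejecting boxes. So it is not contained in $\cX$.
\end{proof}

\noindent{\bf Note.} The perfect set must be shrunk while rejection is
propagated. The third lemma of \cite[Section 3]{Mij} (we refer to the
arXiv version) asserts that it can be kept fixed. This fails for the set
of $(x,A)\in2^{\infty}\times\N^{[\infty]}$ such that $\min A$ is the place
of the first $1$ in $x$. For this set $2^{\infty}\times[\emptyset,\N]$
rejects, but $[u]\times[\{n\},D]$ accepts whenever $n\in D$ and $u$
extends $0^n1$. Lemma \ref{pigeon} provides the missing step.

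\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). In (2) and (3) the implications from left to right are
immediate. Let $\cX$ have the Baire property. Given a box, apply Lemma
\ref{galvin} to $\cX$ and then to its complement. The second alternative
cannot occur both times, since then no sub-box of the resulting box would
be contained in $\cX$ or disjoint from it. So $\cX$ is $I$-perfectly
Ramsey. A meager set has the Baire property and contains no box, so it is
$I$-perfectly Ramsey null. This proves (2) and (3).

For any $I$, metrically clopen sets have the Baire property, so (2)
implies (4). Finally, if (1) fails, then (3) and (4) fail by Theorem
\ref{counter} below.
\end{proof}

\section{Particular cases and a counterexample.}\label{cases}

Finite antichains are wqos, and their $I$-perfect sets are the products
of nonempty perfect sets. So Theorem \ref{main} gives the following.

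\begin{cor}\label{finite}
Let $\cR$ be metrically closed and satisfy A1--A6, and let $d\geq1$.
Suppose that $\cX\subseteq(2^{\infty})^d\times\cR$ has the
$\mathbb P_I\times Exp(\cR)$-Baire property, where $I$ is the antichain
with $d$ points. For all nonempty perfect $P_1,\dots,P_d$ and every
$[a,A]\neq\emptyset$ there are nonempty perfect $Q_j\subseteq P_j$ and
$B\in[a,A]$ such that $Q_1\times\dots\times Q_d\times[a,B]$ is contained
in $\cX$ or disjoint from it. \qed
\end{cor}

The theorem also applies to every countable ordinal, to finite disjoint
unions of countable ordinals, and to orders of unbounded width such as
$\N^d$, $d\geq2$, with the coordinatewise order.

\medskip

We now define $\cR_*$. It is a modification of Milliken's space of strong
subtrees \cite{Milk}. Let $U$ be the tree of finite sequences $s$ of
natural numbers such that $s(m)\leq m+1$ for all $m<|s|$. The immediate
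successors of $s$ are the sequences $s*d$ with $d\leq|s|+1$, where $*$ is
concatenation. A node is \emph{free} if it is nonempty and its last entry
is not $0$. A \emph{continuation of $s$ in direction $0$} is a proper
extension of $s$ by zeros. For $1\leq d\leq|s|+1$, a \emph{continuation
of $s$ in direction $d$} is a free node which extends or equals $s*d$.

The elements of $\cR_*$ are the sets $A=\bigcup_nA(n)\subseteq U$ such
that:
\begin{itemize}
\item the nodes of $A(n)$ have a common length, strictly increasing with
$n$;
\item $A(0)$ consists of one free node, the \emph{root} of $A$;
\item $A(n+1)$ consists of exactly one continuation of each $s\in A(n)$
in each direction $d\leq|s|+1$.
\end{itemize}
Let $\leq$ be inclusion and let $p_n(A)=\bigcup_{k<n}A(k)$. Put
$a\leq_{fin}b$ if $a=b=\emptyset$, or if $\emptyset\neq a\subseteq b$ and
the longest nodes of $a$ and $b$ have the same length.

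We need the dense set form of the Halpern--L\"auchli theorem \cite{HL}
(see \cite[Chapter 3]{Tod} or \cite[Chapter 3]{DK}). \emph{Let
$T_1,\dots,T_r$ be rooted, finitely branching trees of height $\omega$
with no terminal nodes, and let $\bigcup_m\prod_jT_j(m)$ be finitely
colored. There are a color and nodes $w_j\in T_j$, on a common level
$k_0$, with the following property. For every $k\geq k_0$ there are
$m\geq k$ and sets $D_j\subseteq T_j(m)$ such that $\prod_jD_j$ has that
color, and every node of $T_j(k)$ extending $w_j$ has an extension in
$D_j$.}

\begin{lem}\label{space}
The space $\cR_*$ is metrically closed and satisfies A1--A6.
\end{lem}

\begin{proof}
Closedness and A1--A4 are immediate. If $s\in A(k)$ and $m>k$, then $s$
has a continuation in $A(m)$ in every direction $d$: follow direction $0$
throughout if $d=0$, and otherwise follow $d$ and then $1$. Hence any
approximation contained in $A$ can be continued inside $A$, level by
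level, through any infinite set of later levels of $A$. This gives A5(i).

For A5(ii), let $B\in[a,A]$ and $n=\depth_A(a)$. If $a=\emptyset$, take
$A'=B$. Otherwise continue $p_n(A)$ through the levels of $A$ which meet
$B\setminus a$. For nodes of $B$ use their continuations in $B$, and for
the other nodes use any continuations in $A$. In the resulting
$A'\in[n,A]$, every node extending a longest node of $a$ belongs to $B$.
So $[a,A']\subseteq[a,B]$.

For A6, let $n=\depth_A(a)$ and let $\phi$ be given. Let
$t_1,\dots,t_r\in A(n)$ be the continuations of the longest nodes of $a$
in the nonzero directions. If $a=\emptyset$, let $r=1$ and let $t_1$ be
the root. Let $T_j$ be the tree of nodes of $A$ which extend or equal
$t_j$. The continuations in direction $0$ are determined by their length.
So the elements of $p_{|a|+1}[a,A]$ correspond to the tuples of free nodes
of equal length in $\prod_jT_j$, and we regard $\phi$ as a coloring of
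these tuples. For $s\in A(m)$, let $s^+\in A(m+1)$ be its continuation in
direction $1$. Apply the Halpern--L\"auchli theorem to the coloring
$(s_1,\dots,s_r)\mapsto\phi(s_1^+,\dots,s_r^+)$.

We continue $p_n(A)$ to an element $B\in[n,A]$. Each new level is placed
in a level of $A$ containing sets $D_j^+=\{s^+:s\in D_j\}$, where
$D_1,\dots,D_r$ are given by the theorem for a sufficiently large $k$. On
the first new level, the node in $T_j$ is chosen in $D_j^+$ and above
$w_j$. On later levels, the continuations in nonzero directions of the
nodes in $T_j$ are chosen in $D_j^+$. This is possible because those
nodes extend $w_j$. All remaining continuations are chosen arbitrarily in
$A$. Continuations in direction $0$ are not free. So on each level all
free nodes of $B\cap T_j$ lie in $D_j^+$, and $\phi$ is constant on
$p_{|a|+1}[a,B]$.
\end{proof}

The space $\cR_*$ also satisfies A.1--A.4 of \cite{Tod}. Indeed, every
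approximation contained in $A$ is compatible with $A$, and if
$a\sqsubset b\leq_{fin}c$ then $a\leq_{fin}c'$ for some $c'\sqsubset c$.

\begin{thm}\label{counter}
Suppose that $I$ is not a wqo. Then $X_I\times\cR_*$ has a metrically
clopen subset which is not $I$-perfectly Ramsey, and a metrically closed
meager subset which is not $I$-perfectly Ramsey null.
\end{thm}

\begin{proof}
Fix $(i_n)_n$ with $i_n\not\leq i_m$ for $n<m$. Fix also an enumeration
$d\mapsto(n_d,k_d)$, $d\geq1$, of $\N\times\N$. Call $m<|s|$ a
\emph{record} of $s\in U$ if $s(m)\neq0$ and $n_{s(m)}>n_{s(l)}$ for all
$l<m$ with $s(l)\neq0$. For $x\in X_I=2^{I\times\N}$ put
$$c(x,s)=\sum_{m\text{ a record of }s}x\bigl(i_{n_{s(m)}},k_{s(m)}\bigr)
\pmod 2.$$
Let
\begin{align*}
\cX&=\{(x,B): c(x,t)=0,\text{ where $t$ is the root of }B\},\\
\mathcal Z&=\{(x,B): c(x,\cdot)\text{ is constant on the free nodes of }B\}.
\end{align*}
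Then $\cX$ is metrically clopen and $\mathcal Z$ is metrically closed.

Suppose that $Y\times\{B\}\subseteq\mathcal Z$. Let $t$ be the root of
$B$, and let $n$ exceed $n_{t(l)}$ for all $l$ with $t(l)\neq0$. Given
$k$, choose $d$ with $(n_d,k_d)=(n,k)$. The set $B$ contains arbitrarily
long extensions of $t$ by zeros. So it contains a free node $s$ which
extends or equals a node $t*0*\dots*0*d$. The displayed entry $d$ occurs
at a record of $s$. Thus $c(x,s)-c(x,t)$ is the sum of $x(i_n,k)$ and of
the values of $x$ at finitely many fixed positions with indices $i_m$,
$m>n$. This sum vanishes on $Y$. As $k$ was arbitrary,
\begin{equation}\label{determined}
\text{points of $Y$ which agree at all $i_m$, $m>n$, agree at $i_n$.}
\end{equation}

No $I$-perfect set $Y=\ran h$ satisfies \eqref{determined}. Indeed,
$J=\{j:i_n\not\leq j\}$ and $J\cup\{i_n\}$ are initial segments, and $J$
contains all $i_m$ with $m>n$. If $x$ and $y$ differ exactly at the
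coordinate $i_n$, then $h(x)$ and $h(y)$ agree on $J$ and differ at $i_n$.

So $\mathcal Z$ contains no set $Y\times\{B\}$ with $Y$ $I$-perfect. Being
closed, it is meager. Every free node of $B$ is the root of some
$C\leq B$. By A6, it follows that $\mathcal Z$ meets every set
$\{x\}\times[\emptyset,B]$, so it is not $I$-perfectly Ramsey null. It
also follows that, if $Y\times[\emptyset,B]$ is contained in $\cX$ or
disjoint from it, then $Y\times\{B\}\subseteq\mathcal Z$. So $\cX$ is not
$I$-perfectly Ramsey.
\end{proof}

For an infinite antichain, \eqref{determined} shows that Corollary
\ref{finite} cannot be extended even to infinite products of two-point
sets.

\begin{cor}
There is a metrically clopen $\cX\subseteq(2^{\infty})^{\N}\times\cR_*$
with the following property. If the sets $Y_n\subseteq2^{\infty}$ are
nonempty and $\prod_nY_n\times[\emptyset,B]$ is contained in $\cX$ or
disjoint from it, then all but finitely many $Y_n$ are singletons. \qed
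\end{cor}

\section{The Souslin operation.}

We return to an arbitrary metrically closed $\cR$ satisfying A1--A6. Fix
a wqo $I$, and take $L=\emptyset$. We use the equivalences of Theorem
\ref{main} freely.

\begin{lem}\label{null}
The $I$-perfectly Ramsey null sets form a $\sigma$-ideal. The
$I$-perfectly Ramsey sets form a $\sigma$-algebra which contains the
metrically closed sets.
\end{lem}

\begin{proof}
Let $\cX_0,\cX_1,\dots$ be $I$-perfectly Ramsey null, and let $\cD_k$ be
the family of boxes disjoint from $\cX_k$. Given a box, apply Lemma
\ref{fusion}. By (i), $\cC_n\subseteq\cD_k$ for $n\geq k$. By (iii), each
point of $v^*$ lies in a member of $\cC_n$ for infinitely many $n$. So
$v^*$ is disjoint from $\bigcup_k\cX_k$.

Closed sets have the Baire property, and this property passes to
complements. Suppose that each $\cX_k$ has it, and let $v$ be a box. If no
sub-box of $v$ is contained in any $\cX_k$, then each $\cX_k\cap v$ is
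meager. By the first part, $v$ has a sub-box disjoint from
$\bigcup_k\cX_k$.
\end{proof}

\begin{cor}
The family of $I$-perfectly Ramsey subsets of $X_I\times\cR$ is closed
under the Souslin operation.
\end{cor}

\begin{proof}
We follow Marczewski's classical argument with hulls, which is also the
basis of the corresponding results in \cite{Paw,Mij}. Let
$\cX=\bigcup_{z\in\N^{\N}}\bigcap_n\cX_{z|n}$, where each $\cX_s$ has the
Baire property. Let $\mathcal Y_s$ be the same union, taken only over the
$z$ which extend $s$. Then $\mathcal Y_s\subseteq\cX_s$ and
$\mathcal Y_s=\bigcup_k\mathcal Y_{s*k}$.

Given a box, apply Lemma \ref{fusion} to the countably many families
$\cD_s$ of boxes disjoint from $\mathcal Y_s$. We obtain $v^*$ and closed
sets $H_s\supseteq\mathcal Y_s\cap v^*$. Put
$$\Phi_s=H_s\cap\cX_s,\qquad M_s=\Phi_s\setminus\bigcup_k\Phi_{s*k}.$$
The set $M_s$ has the Baire property, lies in $H_s$, and is disjoint from
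$\mathcal Y_s$. By (iv) it contains no box, so it is meager. Moreover,
$$\Phi_\emptyset\setminus\bigcup_sM_s\subseteq\cX\cap v^*
\subseteq\Phi_\emptyset.$$
By Lemma \ref{null}, $\cX\cap v^*$ has the Baire property. So some sub-box
of $v^*$ is contained in $\cX$ or disjoint from it.
\end{proof}

As usual, the \emph{analytic} sets are those obtained from metrically
closed sets by the Souslin operation. Combining the last two results with
Theorem \ref{counter}, we obtain the exact range of the
Miller--Todorcevic theorem in this setting.

\begin{cor}
A countable partial order $I$ is a wqo if and only if, for every
metrically closed $\cR$ satisfying A1--A6, all analytic subsets of
$(2^{\infty})^I\times\cR$ are $I$-perfectly Ramsey. \qed
\end{cor}

\end{document}
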